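# A short proof of Ozawa's theorem on asymptotically commuting measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that the commuting-operator correlations are exactly the limits of correlations of finite-dimensional measurements that asymptotically commute in operator norm, and that the measurements can be taken projective. We give a short, self-contained proof of the full matrix-valued statement. We write each measurement as a fixed projective measurement conjugated by $e^{i\pi S}$, and truncate the generator $S$ instead of the measurement. The truncated measurements are automatically projective, and they reproduce the correlation exactly.

## 1. The theorem

Fix positive integers $m,d,n$. A *POVM* is an $m$-tuple of positive operators with sum $1$. It is *projective* if its members are projections. A *strategy* consists of a Hilbert space $H$, an isometry $V:\mathbb C^n\to H$, and POVMs $(A^x_a)_{a=1}^m$ and $(B^y_b)_{b=1}^m$ on $H$, for $1\le x,y\le d$. Its *defect* is $\max\|[A^x_a,B^y_b]\|$. Its *correlation* is the array of $n\times n$ matrices

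$$
V^*(A^x_a\bullet B^y_b)V,\qquad\text{where } A\bullet B=\tfrac12\big(A^{1/2}BA^{1/2}+B^{1/2}AB^{1/2}\big).
$$

If $A$ and $B$ commute, then $A\bullet B=AB$. Following [O], define:

- $\mathcal Q_c^n$, the set of correlations of strategies of defect $0$;
- $\mathcal Q_\varepsilon^n$, the closure of the set of correlations of finite-dimensional strategies of defect at most $\varepsilon$;
- $\mathcal P_\varepsilon^n$, the same closure with projective POVMs only;
- $\mathcal Q_s^n=\mathcal Q_0^n$.

**Theorem 1 (Ozawa [O]).** *For all $m,d,n$,*

$$
\mathcal Q_c^n=\bigcap_{\varepsilon>0}\mathcal Q_\varepsilon^n=\bigcap_{\varepsilon>0}\mathcal P_\varepsilon^n .
$$

*In particular, $\mathcal Q^n_c=\mathcal Q^n_s$ if and only if $\bigcap_{\varepsilon>0}\mathcal P^n_\varepsilon\subset\mathcal Q^n_s$.*

The difficulty lies in the inclusion $\mathcal Q_c^n\subset\mathcal P_\varepsilon^n$.

### Previous proofs

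I know of two routes to this inclusion.

**Quasidiagonality.** Ozawa proves that the universal C\*-algebra of two commuting families of projective POVMs is quasidiagonal, following a homotopy idea of Brown [BO, Proposition 7.4.5]. He uses Boca's theorem on free products of completely positive maps and the comparison theory of projections. He also uses Voiculescu's theorems on homotopy invariance of quasidiagonality [V] and on essential representations.

**Rounding followed by dilation.** The simplest previous route I know goes through Coudron and Vidick [CV]. They round level $\ell$ of the Navascués–Pironio–Acín (NPA) hierarchy to a finite-dimensional strategy of defect $O(m^2/\sqrt\ell)$. Their result is stated for game values, with $n=1$. They replace the measurement operators of both parties by averages of compressions to spaces spanned by short words, so each commutator is a double sum over pairs of cut-offs. The averages are no longer projections. Reaching $\mathcal P^n_\varepsilon$ therefore requires a further dilation that preserves approximate commutation; see [CV, §2.1] and [O, Lemma 6]. That step involves square roots of almost commuting operators.

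The conjectures discussed in [O] have since been refuted. Tsirelson's problem has a negative answer [JNVWY], and $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property [R, I, M]. These results are not used here.

### What is new

We prove the following sharper form of the difficult inclusion by one explicit construction.

**Theorem 2.** *Let $N\ge1$. Every element of $\mathcal Q_c^n$ is exactly the correlation of a projective strategy of defect at most $\pi^2/N$, on a space of dimension at most $n(m+1)^2(2md+1)^{6N+4}$.*

Two changes make the proof simpler than the rounding route.

1. **We truncate generators.** The dilation is done first, while commutation is exact, so it is pure algebra. We then truncate its self-adjoint generators, which need only stay self-adjoint. Nothing has to be repaired afterwards: there is no renormalisation, no square root of almost commuting operators, and no error in the correlation.
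2. **We average for one party only.** The commutator becomes an average of $N$ contractions supported on mutually orthogonal subspaces. Its norm is therefore at most $1/N$.

The proof uses no quasidiagonality, completely positive maps or semidefinite programming.

Several ingredients are borrowed. Step 1 is a form of Naimark's dilation. Averaging compressions along the word filtration is the device of [CV], and is close to Arveson's construction of quasicentral approximate units [A]. Damping the logarithm of a unitary is a concrete counterpart of Brown's homotopy. The easy inclusion in Section 3 is essentially Ozawa's argument.

## 2. Proof of Theorem 2

For a projection $E$ and any operator $Z$,

$$
\|[E,Z]\|=\|[E-\tfrac12,Z]\|\le\|Z\|. \tag{1}
$$

**Lemma.** *If $X$ is bounded and self-adjoint, $E$ is a projection, and $Y$ commutes with $E$, then*

$$
\|[e^{-i\pi X}Ee^{i\pi X},\,Y]\|\le\pi\|[X,Y]\|.
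$$

*Proof.* The derivative of $Y_t=e^{itX}Ye^{-itX}$ has norm $\|[X,Y]\|$, so $\|Y_\pi-Y\|\le\pi\|[X,Y]\|$. The left side of the claim equals $\|[E,Y_\pi]\|=\|[E,Y_\pi-Y]\|$. Apply (1). ∎

Now let $(H,V,A^x_a,B^y_b)$ be a strategy of defect $0$.

### Step 1. Write the measurements using generators

Let $\delta_0,\dots,\delta_m$ be the standard basis of $\mathbb C^{m+1}$, with matrix units $e_{aa'}$. Put

$$
\hat H=H\otimes\mathbb C^{m+1}\otimes\mathbb C^{m+1},\qquad W\xi=V\xi\otimes\delta_0\otimes\delta_0 .
$$

Define a projective POVM on $\hat H$ by $E_1=1\otimes(e_{00}+e_{11})\otimes1$ and $E_a=1\otimes e_{aa}\otimes1$ for $2\le a\le m$.

Put $\alpha^x_0=1$ and $\alpha^x_a=-(A^x_a)^{1/2}$ for $1\le a\le m$. Since $\sum_{a=0}^m(\alpha_a^x)^2=2$, the operator

$$
S^x=\frac12\sum_{a,a'=0}^m\alpha^x_a\alpha^x_{a'}\otimes e_{aa'}\otimes1
$$

is a projection. The reflection $e^{\pm i\pi S^x}=1-2S^x$ satisfies

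$$
(1-2S^x)(h\otimes\delta_0\otimes\eta)=\sum_{a=1}^m(A^x_a)^{1/2}h\otimes\delta_a\otimes\eta .
$$

Define $F_b$ and $T^y$ in the same way from the $B^y_b$, using the last tensor factor instead of the middle one. Each of $S^x,E_a$ commutes with each of $T^y,F_b$. Hence the projections

$$
P^x_a=e^{-i\pi S^x}E_a\,e^{i\pi S^x},\qquad Q^y_b=e^{-i\pi T^y}F_b\,e^{i\pi T^y}
$$

commute. With $U=(1-2S^x)(1-2T^y)$, we have $P^x_aQ^y_b=U^*E_aF_bU$ and

$$
E_aF_bUW\xi=(A^x_a)^{1/2}(B^y_b)^{1/2}V\xi\otimes\delta_a\otimes\delta_b .
$$

Taking inner products gives

$$
W^*P^x_aQ^y_bW=V^*A^x_aB^y_bV. \tag{2}
$$

### Step 2. Truncate the generators

Let $K_r\subset H$ be spanned by the vectors $wV\xi$, where $\xi\in\mathbb C^n$ and $w$ is a word of length at most $2r$ in the $2md$ operators $(A^x_a)^{1/2},(B^y_b)^{1/2}$. Thus $\dim K_r\le n(2md+1)^{2r}$. Let $p_r$ be the projection onto

$$
L_r=K_r\otimes\mathbb C^{m+1}\otimes\mathbb C^{m+1}.
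$$

The range of $W$ lies in $L_0$, each $p_r$ commutes with all $E_a$ and $F_b$, and

$$
S^xL_r\subset L_{r+1},\qquad T^yL_r\subset L_{r+1}. \tag{3}
$$

The new strategy will act on $L=L_{3N+2}$, which satisfies the stated dimension bound. Put $p=p_{3N+2}$ and define self-adjoint operators supported on $L$ by

$$
\tilde S^x=\frac1N\sum_{t=1}^Np_{3t+2}\,S^x\,p_{3t+2},\qquad \tilde T^y=p\,T^yp .
$$

Consider $C_t=[p_{3t+2}S^xp_{3t+2},\,T^y]$, a contraction by (1). By (3), its range lies in $L_{3t+3}$, and on $L_{3t}$ it agrees with $[S^x,T^y]=0$. Since $C_t^*=-C_t$, it maps $L_{3t+3}\ominus L_{3t}$ into itself and vanishes on the orthogonal complement. These subspaces are mutually orthogonal, so $\|\sum_tC_t\|\le1$. As $\tilde S^x=p\tilde S^xp$, we obtain

$$
\|[\tilde S^x,\tilde T^y]\|=\|p\,[\tilde S^x,T^y]\,p\|\le\frac1N\Big\|\sum_{t=1}^NC_t\Big\|\le\frac1N. \tag{4}
$$

### Step 3. Exponentiate

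Restrict $\tilde S^x,\tilde T^y,E_a,F_b$ to $L$, and set

$$
\tilde P^x_a=e^{-i\pi\tilde S^x}E_a\,e^{i\pi\tilde S^x},\qquad
\tilde Q^y_b=e^{-i\pi\tilde T^y}F_b\,e^{i\pi\tilde T^y}.
$$

These are projective POVMs on $L$, being unitary conjugates of $(E_a)$ and $(F_b)$. Together with $W:\mathbb C^n\to L$, they form our strategy.

Because the $p_r$ commute with $E_a$ and $F_b$, we still have $[E_a,\tilde T^y]=0$ and $[F_b,\tilde S^x]=0$. In particular, $E_a$ commutes with $\tilde Q^y_b$. Two applications of the Lemma, followed by (4), give

$$
\|[\tilde P^x_a,\tilde Q^y_b]\|\le\pi\|[\tilde S^x,\tilde Q^y_b]\|\le\pi^2\|[\tilde S^x,\tilde T^y]\|\le\frac{\pi^2}N .
$$

### Step 4. The correlation is unchanged

We drop the indices. Every cut-off $3t+2$ is at least $5$, so $\tilde S=S$ and $\tilde T=T$ on $L_4$, by (3). If $\zeta\in L_3$, then $S\zeta$ and $\zeta-S\zeta$ lie in $L_4$. Thus $\tilde S$ fixes the first vector and kills the second, and

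$$
e^{\pm i\pi\tilde S}\zeta=(1-2S)\zeta\qquad(\zeta\in L_3).
$$

The same holds for $T$.

Now read $\tilde P\tilde QW$ or $\tilde Q\tilde PW$ from right to left. The projections $E,F$ preserve each $L_r$, and each reflection maps $L_r$ into $L_{r+1}$. So the four exponentials act in turn on vectors in $L_0,L_1,L_2,L_3$, where they agree with the original reflections. Therefore

$$
\tilde P\tilde QW=PQW=QPW=\tilde Q\tilde PW .
$$

It follows that $\tilde P\tilde Q\tilde PW=\tilde P^2\tilde QW=PQW$, and likewise $\tilde Q\tilde P\tilde QW=PQW$. By (2),

$$
W^*(\tilde P\bullet\tilde Q)W=W^*PQW=V^*ABV .
$$

This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Theorem 2 and the definitions give

$$
\mathcal Q_c^n\subset\bigcap_{\varepsilon>0}\mathcal P^n_\varepsilon\subset\bigcap_{\varepsilon>0}\mathcal Q^n_\varepsilon .
$$

Let $X$ belong to the last set. Choose strategies $(H_r,V_r,A^x_a(r),B^y_b(r))$ whose defects tend to $0$ and whose correlations tend to $X$.

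Fix a free ultrafilter $\omega$ on $\mathbb N$. Give the bounded sequences $(h_r)$, with $h_r\in H_r$, the semi-inner product $\lim_\omega\langle h_r,h_r'\rangle$. Divide by the null vectors and complete, obtaining a Hilbert space $H$. Bounded sequences of operators act on $H$ term by term. This defines a unital $*$-representation $\rho$ of $\prod_r\mathbb B(H_r)$ that vanishes on sequences tending to $0$ in norm. The isometry $V\xi=(V_r\xi)_r$ satisfies

$$
V^*\rho\big((Z_r)_r\big)V=\lim_\omega V_r^*Z_rV_r .
$$

The operators $A^x_a=\rho((A^x_a(r))_r)$ and $B^y_b=\rho((B^y_b(r))_r)$ therefore form POVMs with $[A^x_a,B^y_b]=0$. Since $\rho$ preserves products and positive square roots,

$$
V^*(A^x_a\bullet B^y_b)V=\lim_\omega V_r^*\big(A^x_a(r)\bullet B^y_b(r)\big)V_r=X^{x,y}_{a,b}.
$$

Hence $X\in\mathcal Q^n_c$, and the three sets coincide.

In particular, $\mathcal Q_c^n$ is closed, so it contains $\mathcal Q_s^n$. The last assertion of Theorem 1 follows. ∎

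## 4. A by-product: a better rounding bound

This section is not needed for Theorem 1. It shows that the same construction also covers the setting of [CV].

Suppose the original POVMs are projective. Every matrix entry of $S^x$ is then a scalar multiple of $1$ or of some $A^x_a$, and similarly for $T^y$. So (3) remains true if $K_r$ is defined using words of length at most $r$.

Step 2 uses $[S^x,T^y]=0$ only on $L_{3N}$. Step 4 needs only (2) and $PQW=QPW$, and these follow by interchanging the two reflections on vectors in $L_2$. The construction therefore has defect at most $\pi^2/N$ and correlation $V^*A^x_aB^y_bV$ as soon as all $[A^x_a,B^y_b]$ vanish on $K_{3N}$.

From a feasible solution at level $\ell$ of the NPA hierarchy, [CV, §§2.2–2.3] construct word spaces $K_0\subset\dots\subset K_\ell$ and projections $A^x_a,B^y_b$ on $K_\ell$ with the following properties:

- they map $K_r$ into $K_{r+1}$ for $r<\ell$, and reproduce the correlation of the solution;
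- the projections belonging to one question are mutually orthogonal and sum to $1$ on $K_{\ell-1}$;
- each $[A^x_a,B^y_b]$ compresses to $0$ on $K_{\ell-1}$, and hence vanishes on $K_{\ell-3}$.

Complete each family to a projective POVM by adding the complementary projection to its first member. This changes nothing on $K_{\ell-1}$. For $\ell\ge6$, take $N=\lfloor\ell/3\rfloor-1$. We obtain a finite-dimensional projective strategy with the same correlation and with defect at most

$$
\frac{\pi^2}{\lfloor\ell/3\rfloor-1}.
$$

This improves the bound $O(m^2/\sqrt\ell)$ of [CV] to $O(1/\ell)$, independently of $m$ and $d$.
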